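\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\p{\partial}
\def\m{\mathfrak{m}}
\def\mb{\mathfrak{m}_{B}}
\def\Ric{\mathrm{Ric}}
\def\tr{\mathrm{tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Vacuum extensions compute the Bartnik mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bartnik mass of $(\Sigma,\gamma,H)$, where $\gamma$ is any metric on a closed surface $\Sigma$ and $H$ is a positive function, is unchanged if only scalar flat extensions are admitted. This holds whether the extensions are required to have strictly outer-minimizing boundary, to contain no minimal surface enclosing the boundary, or to be foliated by mean convex surfaces.

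Under the outer-minimizing condition, we also show that as soon as one admissible extension exists, there are scalar flat ones whose mass is at most half the area radius of $(\Sigma,\gamma)$ plus an arbitrarily small error. This removes the assumptions on curvature and genus from a mass bound of Miao and Xie.

The proof combines a parabolic collar, a high-frequency shear that carries mean convex barriers along with it, and localized gluing.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed, connected, orientable surface with a metric $\gamma$ and a function $H>0$. An \emph{extension} of $(\Sigma,\gamma,H)$ is a smooth, connected, orientable Riemannian $3$-manifold $(M,g)$ with $\p M=\Sigma$ such that
\begin{itemize}
\item[i)] the scalar curvature $R_g$ is nonnegative and integrable;
\item[ii)] $g$ induces $\gamma$ on $\Sigma$, and $\Sigma$ has mean curvature $H$ with respect to the unit normal $\nu$ pointing into $M$; and
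\item[iii)] outside a compact set, $M$ is the exterior of a ball in $\R^3$, and there $g-g_{_E}\in C^{2,\alpha}_{-\tau}$ for some $\alpha\in(0,1)$, $\tau\in(\frac12,1)$, where $g_{_E}$ is the Euclidean metric.
\end{itemize}
It is \emph{vacuum} if $R_g\equiv0$. The Bartnik mass \cite{Bartnik89} is the infimum of the ADM mass $\m(g)$ over extensions that obey a non-degeneracy condition. To state the usual conditions, attach a compact manifold $\Omega$ with $\p\Omega=\Sigma$ to $M$ and write $\hat M=M\cup\Omega$.
\begin{itemize}
\item[(O)] $\Sigma$ is strictly outer-minimizing: every bounded set that contains $\Omega$, and meets $M$ in positive volume, has perimeter greater than the area $|\Sigma|_\gamma$.
\item[(N)] No closed embedded minimal surface in $M$ encloses $\Sigma$, i.e.\ bounds a compact domain containing $\Omega$. The surface is allowed to be disconnected and to touch $\Sigma$.
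\item[(F)] $M$ is foliated by closed surfaces of positive mean curvature, starting with $\Sigma$, which are coordinate spheres near infinity.
\end{itemize}
Condition (F) implies the other two and rules out all closed minimal surfaces. For a set $\mathcal C$ of these conditions, let $\mb^{\mathcal C}(\Sigma,\gamma,H)$ be the infimum of $\m(g)$ over extensions satisfying $\mathcal C$, and let $\mb^{\mathcal C,0}(\Sigma,\gamma,H)$ be the infimum over the vacuum ones. We set $\inf\emptyset=\infty$. See \cite{Jauregui,McCormick} for comparisons among the various definitions.

Bartnik conjectured that minimizers are static vacuum, so one expects matter to be of no use in lowering the mass. With this motivation, Miao and Xie introduced the vacuum Bartnik mass and, building on Shi and Tam \cite{ShiTam}, proved the following.

\begin{thm}[Miao--Xie \cite{MX}]\label{thm-MX}
Suppose $\Sigma$ is a sphere, $\gamma$ has Gauss curvature $K_\gamma>0$, and $H>0$. For every $\epsilon>0$, the data $(\Sigma,\gamma,H)$ have a vacuum extension satisfying \textup{(F)} with
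\be\label{eq-half}
\m(g)\le\sqrt{\frac{|\Sigma|_\gamma}{16\pi}}+\epsilon .
\ee
\end{thm}

Related estimates for $K_\gamma\ge0$ were found by Chau and Martens \cite{CM} and by Miao and Piubello \cite{MP}. The weakest curvature assumption under which we know \eqref{eq-half} to have been proved is $\lambda_1(-\Delta_\gamma+K_\gamma)\ge0$, on a sphere. That result is due to Chau and Han \cite{CH}, who use the collar method of Mantoulidis and Schoen \cite{MS}. Their extensions have positive scalar curvature in the collar, and it was pointed out in \cite{MX} that extensions of this kind do not obviously say anything about the vacuum mass.

In this paper, we first show that requiring an extension to be vacuum costs nothing.

\begin{thm}\label{thm-vacuum}
Let $(M,g)$ be an extension of $(\Sigma,\gamma,H)$ with $H>0$. For every $\epsilon>0$, there is a vacuum extension $(M,g')$ of the same data such that
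\be\label{eq-close}
(1-\epsilon)g\le g'\le(1+\epsilon)g,\qquad |\m(g')-\m(g)|<\epsilon ,
\ee
and
\begin{itemize}
\item[i)] $g'$ satisfies each of \textup{(O)}, \textup{(N)}, \textup{(F)} that $g$ satisfies;
\item[ii)] if $g$ extends to a smooth metric on $\hat M$ without closed minimal surfaces, as in Bartnik's original definition, then $(M,g')$ contains no closed minimal surfaces at all.
\end{itemize}
In particular, for every set $\mathcal C$ of these conditions,
\be
\mb^{\mathcal C,0}(\Sigma,\gamma,H)=\mb^{\mathcal C}(\Sigma,\gamma,H).
\ee
\end{thm}

Next we show that, under (O), the bound \eqref{eq-half} needs no hypothesis beyond the one that is plainly necessary. There is no restriction on $K_\gamma$ or on the genus.

\begin{thm}\label{thm-area}
Suppose $H>0$ and $(\Sigma,\gamma,H)$ has an extension satisfying \textup{(O)}. For every $\epsilon>0$, it has a vacuum extension satisfying \textup{(O)} and \eqref{eq-half}. Thus, for all data with $H>0$, either $\mb^{O}(\Sigma,\gamma,H)=\infty$ or
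\be\label{eq-dichotomy}
\mb^{O,0}(\Sigma,\gamma,H)=\mb^{O}(\Sigma,\gamma,H)\le\sqrt{\frac{|\Sigma|_\gamma}{16\pi}} .
\ee
\end{thm}

Theorem \ref{thm-vacuum} also extends the full conclusion of Theorem \ref{thm-MX}, including the foliation. If $\Sigma$ is a sphere, write $\gamma=u_0^4\sigma$ with $\sigma$ the unit round metric. Let $\mathcal D=4(-\Delta_\sigma+\frac14)^{1/2}$, which multiplies spherical harmonics of degree $l$ by $4l+2$.

\begin{cor}\label{cor-sphere}
Let $\Sigma$ be a sphere and $H>0$. The conclusion of Theorem \ref{thm-MX} holds if either
\begin{itemize}
\item[a)] $\lambda_1(-\Delta_\gamma+K_\gamma)\ge0$; or
\item[b)] $\gamma$ is arbitrary and $4c:=\min(\mathcal Du_0+Hu_0^3)>\max\mathcal Du_0$.
\end{itemize}
In case \textup{b)}, with $\bar u_0$ the $\sigma$-average of $u_0$,
$$
\mb^{F,0}(\Sigma,\gamma,H)\le 2c(\bar u_0-c)<\sqrt{|\Sigma|_\gamma/16\pi}.
$$
\end{cor}

Two remarks place these results in context.

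\begin{remark}
Lowering scalar curvature by a $C^0$-small deformation goes back to Lohkamp \cite{Lohkamp}; see also \cite{ART}. Huneau and Luk \cite[Conjecture 8.10]{HL} asked whether every metric with $R\ge0$ is a locally uniform limit of scalar flat metrics. Wan \cite{Wan} proved this on manifolds without boundary. A refinement that keeps track of the ADM mass appears in \cite{SF}; see also \cite{LF}. We claim no novelty for the existence of $C^0$ approximations, or for the use of fast oscillations to produce them.

The Bartnik mass requires two further things, which to our knowledge are not addressed in those works. The data $(\gamma,H)$ must be kept exactly, and the non-degeneracy condition must survive. The second point is not automatic. The approximation cannot converge in $C^1$ unless $R_g\equiv0$, and the oscillations change the mean curvature of a fixed surface by an amount of order one.
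\end{remark}

\begin{remark}
The proof of Theorem \ref{thm-area} adapts Bartnik's observation \cite{Bartnik89} that a region can be hidden behind a neck. Our neck is slightly larger than $\Sigma$, so that (O) persists. It is a minimal surface, and we do not prove the analogue of \eqref{eq-dichotomy} for (N) or (F) in general. We also use $H>0$ throughout, so the case $H\equiv0$ of \cite{MX} is not treated.

The constant in \eqref{eq-dichotomy} is sharp. By \cite{HI}, the unit round sphere with constant $H\in(0,2)$ has $\mb^O=\frac12(1-\frac14H^2)$.
\end{remark}

\section{Scalar flat approximation with barriers}

We fix the chart at infinity, and a smooth function $r\ge1$ on $M$ equal to $|x|$ outside a compact set. Some metrics below are asymptotic to a constant multiple of $g_{_E}$; their mass is computed after rescaling the chart.

Where $df\ne0$, the level sets of a function $f$ have mean curvature
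$$
H_g[f]=\mathrm{div}_g\big(\nabla f/|\nabla f|\big).
$$
A \emph{barrier} for $g$ is a closed set $K\subset M$ with a function $f$, smooth near $K$, such that $df\neq0$ and $H_g[f]>0$ on $K$. If $K$ is noncompact, we also require $f=|x|$ outside a compact set. Then $rH_g[f]$ has a positive lower bound on $K$. Hence $(K,f)$ is still a barrier for $g+h$ whenever
$$
\|h\|:=\sup_M\big(|h|_g+r|\nabla h|_g\big)
$$
is small. The goal of this section is the following.

\begin{prop}\label{prop-main}
Let $(M,g)$ be an extension of $(\Sigma,\gamma,H)$ with $H>0$, and let $(K_i,f_i)$ be finitely many barriers for $g$. For every $\epsilon>0$, there are a vacuum extension $(M,g')$ of the same data satisfying \eqref{eq-close}, and barriers $(K_i,f_i')$ for $g'$, such that $|f_i'-f_i|<\epsilon$, and $f_i'=f_i$ near $\Sigma$ and outside a compact set.
\end{prop}

We recall that a metric $\ell^2ds^2+\gamma_s$ has scalar curvature
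\be\label{eq-R}
R=2K_s-2\ell^{-1}\Delta_s\ell-2\ell^{-1}\p_sH_s-H_s^2-|A_s|^2 .
\ee
Here $K_s$ and $\Delta_s$ refer to $\gamma_s$, while $A_s=\frac1{2\ell}\p_s\gamma_s$ and $H_s=\tr A_s$.

We begin by making room near the boundary.

\begin{lem}\label{lem-room}
Given an extension $(M,g)$ of $(\Sigma,\gamma,H)$, there are extensions $g^t$ of $(\Sigma,\gamma,H^t)$, for small $t>0$, with $0<H^t<H$ and $R_{g^t}>0$ on $\Sigma$. As $t\to0$, we have $g^t\to g$ in $C^\infty_{loc}(M)$ and in $\|\cdot\|$, and $\m(g^t)\to\m(g)$.
\end{lem}

\begin{proof}
Let $\varphi$ be harmonic, equal to $1$ on $\Sigma$ and tending to $0$ at infinity. Let $\zeta$ vanish on $\Sigma$ and at infinity, and solve $-\Delta\zeta=\varrho$, where $\varrho\ge0$ is compactly supported and positive on $\Sigma$. By the Hopf lemma, $\p_\nu(\varphi+c\zeta)<0$ for some small $c>0$. Put $w=1+t(\varphi-1+c\zeta)$ and $g^t=w^4g$. Then
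$$
R_{g^t}=w^{-5}(R_gw+8tc\varrho),\qquad H^t=H+4t\,\p_\nu(\varphi+c\zeta).
$$
The convergence statements follow since $w$ is affine in $t$ and harmonic near infinity.
\end{proof}

The next lemma restores the mean curvature and produces a vacuum collar. It uses the parabolic equation of Bartnik \cite{Bartnik93} and Shi--Tam \cite{ShiTam}.

\begin{lem}\label{lem-collar}
Let $(M,g)$ be an extension of $(\Sigma,\gamma,H_0)$ with $0<H_0<H$ and $R_g>0$ on $\Sigma$. Write $g=\ell^2ds^2+\gamma_s$ on a collar, where $s$ is any defining function of $\Sigma$. For small $\delta>0$, there is a function $v>0$, equal to $1$ outside $\{s<\delta\}$, such that
\begin{itemize}
\item[i)] $g_\delta=v^2\ell^2ds^2+\gamma_s$ is an extension of $(\Sigma,\gamma,H)$;
\item[ii)] on $\{s\le\delta/2\}$, $g_\delta$ equals a scalar flat metric $g_*$ independent of $\delta$;
\item[iii)] if $\mu:=\|1-H_0/H\|_{C^1(\Sigma)}\le\frac12$, there are diffeomorphisms $\Phi_\delta$ of $M$, fixing each point of $\Sigma$ and each point outside the collar, with
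$$
\limsup_{\delta\to0}\|(\Phi_\delta)_*g_\delta-g\|\le C\mu .
$$
The constant $C$ depends only on $C^1$ bounds for $\ell^{\pm1}$ and $\gamma_s^{\pm1}$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq-R}, the metric $v^2\ell^2ds^2+\gamma_s$ has scalar curvature
\be\label{eq-Rv}
\frac{2H_s}{\ell v^3}\,\p_sv-\frac{2\Delta_s(v\ell)}{v\ell}+2K_s+\frac1{v^2}\Big(R_g-2K_s+\frac{2\Delta_s\ell}{\ell}\Big).
\ee
Since $H_s>0$ for small $s$, the vanishing of \eqref{eq-Rv} is a forward parabolic equation for $v$. Let $v_*$ be its smooth solution on $\Sigma\times[0,s_1]$ with $v_*=H_0/H$ at $s=0$. We take $s_1$ so small that $0<v_*<1$, $H_s>0$ and $R_g>0$ there. The metric $g_*=v_*^2\ell^2ds^2+\gamma_s$ has boundary mean curvature $H$.

For a constant $b\in[0,1]$, let $F(x,s,b)$ be the value of \eqref{eq-Rv} for $v=1-b(1-v_*)$. Then $F$ is smooth, $F(\cdot,1)=0$ and $F(\cdot,0)=R_g>0$. Hence $F\ge-C_1(1-b)$, and $F>0$ for $b\le b_0$, for some constants $C_1,b_0>0$.

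Choose a smooth function $\beta$ with $\beta=1$ on $[0,\frac12]$, $\beta=0$ on $[1,\infty)$, $\beta'<0$ on $(\frac12,1)$, and $\beta(t)=1-e^{-1/(t-1/2)}$ just to the right of $\frac12$. Then $|\beta'|\ge c_1(1-\beta)$ on $\{\beta\ge b_0\}$ for some $c_1>0$. For $v=1-\beta(s/\delta)(1-v_*)$, formula \eqref{eq-Rv} gives
$$
R_{g_\delta}=F(x,s,\beta)+\frac{2H_s(1-v_*)}{\ell v^3}\,\frac{|\beta'|}{\delta},
$$
which is nonnegative for small $\delta$. This proves i) and ii).

For iii), fix a cutoff $\chi(s)$ supported in the collar and equal to $1$ near $s=0$. Set
$$
\Phi_\delta(x,s)=(x,\tilde s),\qquad \tilde s=s+\chi(s)\int_0^s(v-1)\,ds' .
$$
On $\{s\ge\delta\}$, $\Phi_\delta$ differs from the identity by $O(\delta)$ in $C^2$. On $\{s\le\delta\}$, in the coordinates $(x,\tilde s)$,
$$
g_\delta=\ell(x,s)^2(d\tilde s-\omega)^2+\gamma_s,\qquad \omega=\int_0^sd_xv\,ds' .
$$
In these coordinates $s-\tilde s$, $\p_xs=-\omega/v$, $\omega$ and $\p_x\omega$ are all $O(\delta)$. The remaining derivatives, $\p_{\tilde s}s-1=v^{-1}-1$ and $\p_{\tilde s}\omega=v^{-1}d_xv$, are bounded by $C\mu+O(\delta)$. This gives iii).
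\end{proof}

We will later glue inside this collar, which requires it to be non-static. A \emph{static potential} of a scalar flat metric is a nonzero solution of $\nabla^2V=V\Ric$. These are the nonzero elements of the kernel of the adjoint of the linearized scalar curvature operator.

\begin{lem}\label{lem-static}
In Lemma \ref{lem-collar}, after an arbitrarily $C^\infty$-small change of $g$ near a point $p\in\Sigma$, preserving $\gamma$ and $H_0$, the metric $g_*$ has no static potential on any connected open set that comes sufficiently close to $p$.
\end{lem}

\begin{proof}
We use the scalar $I=\varepsilon^{ijm}(\nabla_iR_{jk})R^k_m$, where $R_{jk}$ is the Ricci tensor. Its vanishing is a known condition for staticity; cf.\ \cite{BT}. Indeed, let $V$ be a static potential. In dimension three, the Ricci identity expresses $V(\nabla_iR_{jk}-\nabla_jR_{ik})$ as a linear combination of
$$
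V_iR_{jk}-V_jR_{ik}\quad\text{and}\quad g_{jk}R_{il}V^l-g_{ik}R_{jl}V^l .
$$
Both terms vanish upon contraction with $\varepsilon^{ijm}R^k_m$, so $VI=0$. Since $V$ is harmonic, it cannot vanish on an open set. It therefore suffices to arrange $I(g_*)(p)\ne0$.

Replace $\gamma_s$ by $\gamma_s(e^{s^2P+s^3Q}\,\cdot,\cdot)$, where $P,Q$ are small, trace-free, $\gamma_s$-symmetric endomorphism fields supported near $p$. This does not change the area forms, so it does not change any $H_s$. The parabolic equation then shows that, at $s=0$, $\p_sv_*$ is independent of $P$ and $Q$, and $\p_s^2v_*$ is independent of $Q$.

Put $\ell_*=v_*\ell$. At $s=0$, the Ricci tensor of $g_*$ is independent of $Q$, and its tangential part changes by $-\ell_*^{-2}P$. Choose $P$ so that the trace-free tangential part $T$ of $\Ric$ is nonzero at $p$. The only effect of $Q$ on $\nabla\Ric$ at $s=0$ is to change the tangential part of $\nabla_\nu\Ric$ by $-3\ell_*^{-3}Q$. So $Q$ changes $I(p)$ by
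$$
-3\ell_*^{-3}\varepsilon^{bc}Q_{bk}T^k_c .
$$
This linear function of $Q(p)$ is nonzero, as one sees by taking $T$ diagonal and $Q$ off-diagonal. Hence $I(p)\neq0$ for some arbitrarily small $Q$.
\end{proof}

Away from the boundary, we remove scalar curvature with a rapidly rotating shear. The important point is part ii) below: every barrier can be corrected, whatever its angle with the wave fronts.

\begin{lem}\label{lem-shear}
Let $g$ be a smooth metric on $M$, $B$ a coordinate ball in the interior of $M$, and $a\in C_c^\infty(B)$. There are metrics $g_\lambda$, equal to $g$ off $\mathrm{supp}\,a$, with the following properties as $\lambda\to0$.
\begin{itemize}
\item[i)] $g_\lambda=g+O(\lambda)$, $|\nabla g_\lambda|_g\le2|a|+O(\lambda)$, and $R_{g_\lambda}=R_g-a^2+O(\lambda)$, uniformly.
\item[ii)] Given a barrier $(K,f)$ and $\eta>0$, there are functions $f_\lambda$, equal to $f$ off $\mathrm{supp}\,a$, such that $f_\lambda\to f$ in $C^1(K)$ and
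$$
\sup_K\big|H_{g_\lambda}[f_\lambda]-H_g[f]\big|\le\eta+O(\lambda).
$$
\end{itemize}
\end{lem}

\begin{proof}
Let $s$ be a coordinate function on $B$ and write $g=\ell^2ds^2+\gamma_s$, with $\gamma_s$ a metric on $\ker ds$. Choose trace-free symmetric endomorphism fields $E_1,E_2$ of $\ker ds$ with $\tr(E_iE_j)=\delta_{ij}$. For an auxiliary variable $\theta$, put
$$
Y=2\ell a\,(\cos\theta\,E_1+\sin\theta\,E_2),\qquad \Psi=\tfrac14\ell\,\langle A_s,Y_\theta\rangle ,
$$
where the subscript $\theta$ denotes $\p_\theta$. Define, with $\theta=s/\lambda$,
$$
g_\lambda=\ell^2ds^2+e^{2\lambda^2\Psi}\gamma_s(e^{\lambda Y}\cdot,\cdot).
$$
Since $|Y_\theta|=2\ell|a|$, the first two claims in i) hold.

Derivatives along the level sets of $s$ do not fall on $\theta$. So $K_s$ and $\Delta_s\ell$ change by $O(\lambda)$. As $Y$ is trace-free, $H_s$ changes by exactly $2\ell^{-1}\p_s(\lambda^2\Psi)=O(\lambda)$, and $\p_sH_s$ changes by $2\ell^{-1}\Psi_{\theta\theta}+O(\lambda)$. Finally, $A_s$ changes by $\frac1{2\ell}Y_\theta+O(\lambda)$. By \eqref{eq-R},
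$$
R_{g_\lambda}=R_g-4\ell^{-2}\Psi_{\theta\theta}-\ell^{-1}\langle A_s,Y_\theta\rangle-a^2+O(\lambda).
$$
The second and third terms cancel because $\Psi_{\theta\theta}=-\Psi$. This proves i).

For ii), let $\xi=\nabla s$ and $h=\gamma_s(Y_\theta\cdot,\cdot)$, extended so that $h(\xi,\cdot)=0$. The connections of $g_\lambda$ and $g$ differ by a tensor $\Gamma$ with
$$
\langle\Gamma(X,X),Z\rangle=\langle\xi,X\rangle h(X,Z)-\tfrac12\langle\xi,Z\rangle h(X,X)+O(\lambda).
$$
Let $n=\nabla f/|\nabla f|$ and $\xi^\top=\xi-\langle\xi,n\rangle n$. We take $Z=n$ and trace over $X\perp n$. Since $h(\xi^\top,n)=-\langle\xi,n\rangle h(n,n)$ and $\tr_{n^\perp}h=-h(n,n)$, we obtain
$$
H_{g_\lambda}[f]=H_g[f]+q+O(\lambda),\qquad q=\tfrac12\langle\xi,n\rangle\,h(n,n).
$$
The component of $n$ orthogonal to $\xi$ has length $|\xi^\top|/|\xi|$. Therefore
\be\label{eq-q}
|q|\le C|\xi^\top|^2 .
\ee
For $\kappa>0$, set
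$$
f_\lambda=f+\lambda^2\,\frac{|\nabla f|\,q}{|\xi^\top|^2+\kappa}.
$$
Then $df_\lambda=df+O(\lambda)$. Because $q_{\theta\theta}=-q$, the correction changes the Hessian of $f$ by $-|\nabla f|\,q\,(|\xi^\top|^2+\kappa)^{-1}ds\otimes ds+O(\lambda)$. It follows that
$$
H_{g_\lambda}[f_\lambda]=H_g[f]+\frac{\kappa\,q}{|\xi^\top|^2+\kappa}+O(\lambda).
$$
By \eqref{eq-q}, the middle term is at most $C\kappa$ in absolute value. Fixing $\kappa$ with $C\kappa\le\eta$ proves ii).
\end{proof}

The last ingredient is the scalar flat case of a gluing theorem of Delay, which builds on \cite{Corvino,CD}.

\begin{prop}[{\cite[Theorem 1.1 and Section 2]{Delay}}]\label{prop-Delay}
Let $g$ be a smooth scalar flat metric near $\bar D$, where $D=\Sigma\times(s_0,s_0')$, with no static potential on $D$. Let $\bar g_k$ be smooth scalar flat metrics near $\bar D$ converging to $g$ in $C^\infty(\bar D)$. For large $k$, there is a smooth scalar flat metric equal to $g$ for $s\le s_0$ and to $\bar g_k$ for $s\ge s_0'$. These metrics converge to $g$ in $C^2(\bar D)$.
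\end{prop}

The convergence is part of the inverse function theorem argument in \cite{Delay}, in which the correction is controlled by $\bar g_k-g$.

\begin{proof}[Proof of Proposition \ref{prop-main}]
\emph{Step 1: the collar.} Apply Lemma \ref{lem-room} with $t$ small, then Lemma \ref{lem-static}, then Lemma \ref{lem-collar} with $\delta$ small. Here $\mu=O(t)$, and the constant in Lemma \ref{lem-collar} iii) stays bounded as $t\to0$. We obtain an extension of $(\Sigma,\gamma,H)$ as close to $g$ as we wish, both in $\|\cdot\|$ and in mass. In particular, the $(K_i,f_i)$ are barriers for it.

After renaming, we may thus assume that $g$ is scalar flat on a collar $U=\{s\le3s_0\}$ and has no static potential on $D=\{s_0<s<2s_0\}$. Fix $c_0>0$ with $rH_g[f_i]\ge2c_0$ on each $K_i$.

\emph{Step 2: removing most of the scalar curvature.} Since $R_g$ is integrable and $r^2R_g\to0$ at infinity, we can multiply $\sqrt{R_g}$ by cutoffs to get $b_k\in C_c^\infty(\{R_g>0\})$ with $b_k^2\le R_g$ and
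$$
\sup_M r^2(R_g-b_k^2)+\int_M(R_g-b_k^2)\le\frac1k .
$$
Fix a locally finite cover of $\{s\geq 3s_0\}$, i.e.\ of the closure of $M\setminus U$, by interior coordinate balls $B_j$, with multiplicity at most $n_0$. Fix $\chi_j\in C_c^\infty(B_j)$ with $\sum\chi_j^2=1$ on $M\setminus U$.

For each $k$, apply Lemma \ref{lem-shear} successively to the finitely many nonzero functions $a_j=b_k\chi_j$, each time with the current metric and barriers. At each stage, first $\eta$ and then $\lambda$ may be chosen as small as we like. We also have
$$
\sum_j|a_j|\le\sqrt{n_0R_g}\le C/r .
$$
This yields metrics $g_k$ and barriers $(K_i,f_{i,k})$ for $g_k$. They agree with $g$ and $f_i$ on $U$ and outside a compact set, and they satisfy
\be\label{eq-gk}
\begin{gathered}
g_k\to g\ \text{ and }\ f_{i,k}\to f_i\ \text{ uniformly},\qquad r|\nabla g_k|_g\le C,\\
\sup_Mr^2|R_{g_k}|+\int_M|R_{g_k}|\to0,\qquad rH_{g_k}[f_{i,k}]\ge c_0\ \text{ on }K_i .
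\end{gathered}
\ee
The constant $C$ is independent of $k$, and $\m(g_k)=\m(g)$.

\emph{Step 3: a conformal correction.} Consider
\be\label{eq-conf}
-8\Delta_{g_k}u+R_{g_k}u=-R_{g_k},\qquad u|_\Sigma=0,\qquad u\in C^{2,\alpha}_{-\tau}.
\ee
The metrics $g_k$ are uniformly equivalent to $g$, so they satisfy a uniform Sobolev inequality. By \eqref{eq-gk}, $R_{g_k}\to0$ in $L^{3/2}$ and in $L^{6/5}$. For large $k$, the operator in \eqref{eq-conf} is therefore coercive, hence injective, as $\tau>\frac12$. It is Fredholm of index zero on the weighted spaces, so \eqref{eq-conf} has a solution $u_k$. The energy estimate gives $\|u_k\|_{L^6}\le C\|R_{g_k}\|_{L^{6/5}}$.

After rescaling, the metrics $g_k$ are uniformly Lipschitz on balls of radius comparable to $r$. The interior and boundary $W^{2,p}$ estimates with $p>3$ then give
\be\label{eq-u}
|u_k|+r|\nabla u_k|\le C\Big(r^{-1/2}\|u_k\|_{L^6}+\sup_Mr^2|R_{g_k}|\Big)\to0
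\ee
uniformly on $M$. The metric $\bar g_k=(1+u_k)^4g_k$ is scalar flat and asymptotically flat. By the divergence theorem,
$$
\m(\bar g_k)-\m(g)=-\frac1{2\pi}\Big(\frac18\int_MR_{g_k}(1+u_k)+\int_\Sigma\p_\nu u_k\Big)\to0 .
$$
With $n$ the $g_k$-unit normal to the level sets of $f_{i,k}$,
$$
H_{\bar g_k}[f_{i,k}]=(1+u_k)^{-2}\big(H_{g_k}[f_{i,k}]+4\,\p_n\log(1+u_k)\big).
$$
For large $k$, this is positive on $K_i$ by \eqref{eq-gk} and \eqref{eq-u}.

\emph{Step 4: recovering the boundary data.} On $U$, the function $u_k$ is harmonic for the fixed metric $g$. Hence $\bar g_k\to g$ in $C^\infty(\bar D)$. Proposition \ref{prop-Delay} gives a scalar flat metric $g'$ equal to $g$ on $\{s\le s_0\}$ and to $\bar g_k$ beyond $D$. It has boundary data $(\gamma,H)$ and satisfies \eqref{eq-close} for large $k$. On $\bar D$, we have $f_{i,k}=f_i$, and $g'$ is $C^2$-close to $g$. So $f_i'=f_{i,k}$ are the required barriers.
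\end{proof}

\section{Proof of Theorems \ref{thm-vacuum} and \ref{thm-area}}

Extend $g$ to a smooth metric on $\hat M$. In case ii) of Theorem \ref{thm-vacuum}, we use the given extension. Choose $r_0$ so that $f_0=|x|$ is a barrier on $\{|x|\ge r_0\}$. Let $W\subset\hat M$ be the compact domain bounded by $\{|x|=r_0+2\}$.

We first show that the absence of minimal surfaces is witnessed by finitely many barriers. Call a nonempty compact set $Z\subset\hat M$ \emph{weakly mean concave} if $H_g[f](p)\le0$ whenever $f$ is smooth near $p\in Z$, $df(p)\ne0$, and $f|_Z$ has a local maximum at $p$. Sets defined by such a maximum principle were studied by White \cite{White16}.

\begin{lem}\label{lem-weak}
If $W$ contains a weakly mean concave set $Z$, then $\hat M$ contains a closed embedded minimal surface. If moreover $Z\supset\Omega$, then $M$ contains one that encloses $\Sigma$.
\end{lem}

\begin{proof}
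Let $S_t$, $t\in[0,t_1]$, be a smooth mean curvature flow of closed embedded surfaces with $S_0\cap Z=\emptyset$. We claim that $S_t$ never meets $Z$. Put $d=\mathrm{dist}(\cdot,S_t)$. There are constants $C$ and $0<d_0<\mathrm{dist}(Z,S_0)$ such that $d$ is smooth and $|\p_td-\Delta d|\le Cd$ on $\{0<d<2d_0\}$.

If the claim fails, there is a first time $t>0$ at which $\phi=e^{(C+1)t}d$ has minimum $d_0$ on $Z$, say at $p$. There $\p_t\phi\le0$. Applying the definition to $f=-d$ gives $\Delta d\ge0$ at $p$. Hence $\p_td\ge-Cd$ and $\p_t\phi\ge\phi>0$, a contradiction.

The level set flow $W_t$ of $W$ is the largest family of closed sets starting in $W$ with this avoidance property \cite{Ilmanen}. So $Z\subset W_\infty:=\bigcap_tW_t$. Now $\p W$ is strictly mean convex. By White's theorem \cite[Theorem 11.1]{White00}, in dimension three $W_\infty$ has finitely many components, and its boundary is a smooth, closed, embedded minimal surface. If $Z\supset\Omega$, the component containing $\Omega$ has nonempty interior. It is then a compact domain, whose boundary lies in $M$ and encloses $\Sigma$.
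\end{proof}

If $g$ satisfies (N), let $\mathcal Z$ be the family of compact sets $Z$ with $\Omega\subset Z\subset W$. In case ii) of Theorem \ref{thm-vacuum}, let $\mathcal Z$ instead consist of all nonempty compact subsets of $W$. In both cases, $\mathcal Z$ is compact in the Hausdorff metric, and by Lemma \ref{lem-weak} none of its members is weakly mean concave.

\begin{lem}\label{lem-finite}
There are $\eta>0$, finitely many closed balls $B_i\subset\hat M$, and functions $f_i$ with $df_i\ne0$ and $H_g[f_i]>0$ on $B_i$, such that every $Z\in\mathcal Z$ satisfies, for some $i$,
\be\label{eq-cert}
Z\cap B_i\neq\emptyset\quad\text{and}\quad\max_{Z\cap B_i}f_i>2\eta+\sup_{Z\cap\p B_i}f_i .
\ee
\end{lem}

\begin{proof}
Given $Z\in\mathcal Z$, there are $p\in Z$ and $f$ such that $f|_Z$ has a local maximum at $p$, $df(p)\neq0$ and $H_g[f](p)>0$. Subtracting $\mathrm{dist}(\cdot,p)^4$ makes the maximum strict. Then \eqref{eq-cert} holds for a small ball about $p$ and some $\eta>0$, and it persists for all sets Hausdorff close to $Z$. The lemma follows from the compactness of $\mathcal Z$.
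\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-vacuum}]
We apply Proposition \ref{prop-main} to $f_0$ together with all the barriers listed below that are relevant to $g$. We may assume $\epsilon<\frac12$ is as small as we need.

\emph{Condition \textup{(F)}.} The leaves are the level sets of a function $\rho$ without critical points, equal to $|x|$ near infinity. So $(M,\rho)$ is a barrier. The corrected function $\rho'$ has no critical points and equals $\rho$ near $\Sigma$ and near infinity. Its minimum is therefore attained exactly on $\Sigma$, and its level sets give the required foliation.

\emph{Condition \textup{(N)}, and part \textup{ii)}.} We use the barriers $(B_i\cap M,f_i)$ of Lemma \ref{lem-finite}, with $\epsilon<\eta$. Since $f_i'=f_i$ near $\Sigma$, we can extend $f_i'$ to $B_i$ by $f_i$.

Suppose $S$ is a closed minimal surface in $(M,g')$. At a critical point of $f_i'|_S$, we have $\Delta_Sf_i'=|\nabla f_i'|\,H_{g'}[f_i']>0$. So no $f_i'$ has a local maximum on $S$ inside its domain. Applying this to $f_0'$ shows that $S\subset W$.

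In case ii), put $Z=S$. In case (N), assume that $S$ encloses $\Sigma$, and let $Z$ be the domain it bounds. In both cases $Z\in\mathcal Z$. By \eqref{eq-cert}, some $f_i'$ attains its maximum over $Z\cap B_i$ at an interior point of $B_i$. Since $df_i'\ne0$, this point is not interior to $Z$. It thus lies on $S$, which is a contradiction.

\emph{Condition \textup{(O)}.} Let $s$ be the $g$-distance from $\Sigma$. Since $H>0$, it is a barrier on some collar $\{s\le s_1\}$. Suppose that metrics $g_k'$, obtained with $\epsilon_k\to0$, all violate (O).

By the divergence theorem for $\nabla f_0'/|\nabla f_0'|$, removing the part of a bounded set lying beyond $\{f_0'=r_0+1\}$ does not increase its perimeter. The perimeter strictly decreases if that part has positive volume. Hence there is a set $E_k\subset W$ that minimizes $g_k'$-perimeter among bounded sets containing $\Omega$, has perimeter at most $|\Sigma|_\gamma$, and meets $M$ in positive volume.

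Any $L^1$ limit of the $E_k$ has $g$-perimeter at most $|\Sigma|_\gamma$, so it equals $\Omega$ by (O). Thus the volume of $E_k\setminus\Omega$ tends to zero. Away from $\Omega$, each $E_k$ is a local perimeter minimizer. The density estimates for minimizers \cite{Maggi} use only the isoperimetric inequality, so they are uniform for uniformly equivalent metrics. If the support of $E_k$ had a point outside $\Omega\cup\{s<s_1/2\}$, then $E_k\setminus\Omega$ would have volume bounded below. So $E_k\subset\Omega\cup\{s\le s_1/2\}$ for large $k$.

Let $s'$ be the corrected barrier. Its unit normal equals $\nu$ on $\Sigma$, so the divergence theorem gives
$$
\mathrm{Per}_{g_k'}(E_k)-|\Sigma|_\gamma\ge\int_{E_k\setminus\Omega}H_{g_k'}[s']>0 .
$$
This contradiction proves that (O) holds for all small $\epsilon$.
\end{proof}

In view of Theorem \ref{thm-vacuum}, Theorem \ref{thm-area} is a consequence of the next proposition.

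\begin{prop}\label{prop-neck}
Let $(M,g)$ be an extension of $(\Sigma,\gamma,H)$ satisfying \textup{(O)}, and let $m>\sqrt{|\Sigma|_\gamma/16\pi}$. For all large $L$, there is an extension $g_L$ satisfying \textup{(O)}, which equals $g$ inside $\{|x|=L\}$ and is Schwarzschild of mass $m$ near infinity.
\end{prop}

\begin{proof}
Let $\varrho(t)\ge0$ be smooth, positive exactly on $(1,4)$, and nondecreasing on $[1,\frac32]$. Let $\psi(|y|)$ be the solution of $-\Delta\psi=\varrho(|y|)$ on $\R^3$ that vanishes at infinity. We normalize $\varrho$ so that $\psi=1$ on $[0,1]$. Then $\psi'\le0$, and $\psi(t)=b/t$ for $t\ge4$, with $b>0$. On $[1,\frac32]$,
$$
\psi''=-\varrho-2\psi'/t\le-\varrho+2(t-1)\varrho\le0 .
$$
For large $L$, choose $a\in(0,\frac12)$ with $2a(1-a)bL=m$. Fix a cutoff $\chi$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. On the end, put
$$
\tilde g=g_{_E}+\chi(|x|/L)(g-g_{_E}),\qquad w=a+(1-a)\psi(|x|/L),\qquad g_L=w^4\tilde g ,
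$$
and put $g_L=g$ elsewhere.

We check that $w^5R_{g_L}=R_{\tilde g}w-8\Delta_{\tilde g}w$ is nonnegative.
\begin{itemize}
\item On $L\le|x|\le\frac32L$, we have $\tilde g=g$. Also $\Delta_gw\le0$, because $\psi',\psi''\le0$ and $\Delta_g|x|>0$.
\item On $\frac32L\le|x|\le3L$, we have $-\Delta_{\tilde g}w\ge cL^{-2}$, while $R_{\tilde g}=O(L^{-2-\tau})$.
\item On $|x|\ge3L$, $\tilde g$ is flat and $w$ is superharmonic.
\end{itemize}
On $|x|\ge4L$, the substitution $z=a^2x$ gives
$$
g_L=\Big(1+\frac m{2|z|}\Big)^4|dz|^2 .
$$
So $g_L$ is an extension of mass $m$, and every coordinate sphere in this region has area at least $16\pi m^2$.

It remains to verify (O). Large coordinate spheres are mean convex, so there is a minimizer $E$ of $g_L$-perimeter among bounded sets containing $\Omega$. Its perimeter is at most $|\Sigma|_\gamma$. We must show that every such $E$ equals $\Omega$.

On $\{L/2\le|x|\le5L\}$, $g_L$ is equivalent to $g_{_E}$, uniformly in $L$. If $\p E$ met the annulus $\mathcal A=\{L\le|x|\le4L\}$, the density estimate would give $E$ perimeter at least $cL^2>|\Sigma|_\gamma$. So $\mathcal A$ is either contained in $E$ or disjoint from it.

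Suppose $\mathcal A\subset E$. The radial pullback of $4m^2$ times the area form of the unit sphere is a closed form of comass at most one on $\{|x|\ge4L\}$. Integrating it over $\p E$ shows that $E$ has perimeter at least $16\pi m^2>|\Sigma|_\gamma$, which is impossible.

Hence $E\cap\mathcal A=\emptyset$. The part of $E$ inside $\mathcal A$ is then a competitor for $g$. By (O), it equals $\Omega$ and has perimeter $|\Sigma|_\gamma$. The rest of $E$ has zero perimeter, so it is a null set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-sphere}]
a) By \cite[Theorem 1.1]{CH}, for every $m>\sqrt{|\Sigma|_\gamma/16\pi}$ the data have an extension of mass $m$ that is foliated by mean convex spheres and is Schwarzschild outside a compact set. By construction, the outer leaves are the symmetry spheres, so (F) holds. Now apply Theorem \ref{thm-vacuum}.

b) The average of $\mathcal Du_0$ is $2\bar u_0$, so $c>\bar u_0/2>0$. Let $u>0$ be harmonic on $\{|x|\ge1\}\subset\R^3$, equal to $u_0$ on the unit sphere and tending to $c$ at infinity. The metric $u^4g_{_E}$ is scalar flat, induces $\gamma$, and has mass $2c(\bar u_0-c)$.

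The coordinate spheres have mean curvature $|x|^{-1}u^{-3}G$, where $G=2u+4x\cdot\nabla u$. The function $G$ is harmonic and tends to $2c$ at infinity. Expanding in spherical harmonics gives $G=4c-\mathcal Du_0$ on the unit sphere, so $0<G\le Hu_0^3$ there. By the maximum principle, $G>0$ everywhere. Thus $u^4g_{_E}$ satisfies (F), with boundary mean curvature at most $H$.

Apply Lemma \ref{lem-room}, and then Lemma \ref{lem-collar} i) with $s=|x|-1$. The first step preserves (F) for small $t$. The second only divides the mean curvature of the leaves by $v$. We get extensions of $(\Sigma,\gamma,H)$ satisfying (F), with mass arbitrarily close to $2c(\bar u_0-c)$, and Theorem \ref{thm-vacuum} makes them vacuum. Finally, by $c>\bar u_0/2$ and H\"older's inequality,
$$
2c(\bar u_0-c)<\tfrac12\bar u_0^2\le\tfrac12\Big(\frac1{4\pi}\int u_0^4\,d\sigma\Big)^{1/2}=\sqrt{\frac{|\Sigma|_\gamma}{16\pi}} . \qedhere
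$$
\end{proof}

\begin{remark}
If an extension satisfies (O) but not (N), its outermost minimal surface encloses $\Sigma$ and so has area at least $|\Sigma|_\gamma$. By the Riemannian Penrose inequality \cite{Bray,HI}, its mass is at least $\sqrt{|\Sigma|_\gamma/16\pi}$. Together with Theorems \ref{thm-vacuum} and \ref{thm-area}, this shows that whenever $\mb^O$ is finite,
$$
\mb^{O}=\min\Big\{\sqrt{|\Sigma|_\gamma/16\pi},\ \mb^{\{O,N\},0}\Big\}.
$$
\end{remark}

\end{document}
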